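# A direct proof that unique dual-representable operators are maximal monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisei and Zălinescu proved that an operator on a locally convex space is maximal monotone if and only if it is dual-representable and has a unique maximal monotone extension. We prove this theorem by constructing one explicit point and checking one quadratic inequality. The only outside results used are the Fenchel–Moreau theorem and Zorn's lemma, each applied once. The same computation shows that every dual-representable operator is the intersection of its maximal monotone extensions.

## 1. The theorem

Let $X$ be a real Hausdorff locally convex space. Give its dual $X^*$ the weak-star topology, and give $Z=X\times X^*$ the product topology. For $z=(x,x^*)$ and $u=(y,y^*)$, put
$$
c(z)=\langle x,x^*\rangle,\qquad z\cdot u=\langle x,y^*\rangle+\langle y,x^*\rangle .
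$$
The continuous linear functionals on $Z$ are exactly the maps $z\mapsto z\cdot u$ with $u\in Z$. The conjugate of a function $h:Z\to\mathbb R\cup\{+\infty\}$ is
$$
h^\square(u)=\sup_{z\in Z}\,\bigl(z\cdot u-h(z)\bigr).
$$

We identify an operator $X\rightrightarrows X^*$ with its graph $T\subset Z$. Following [9], we call $T$

- *monotone* if $c(m-m')\ge0$ for all $m,m'\in T$;
- *maximal monotone* if it is maximal among monotone sets under inclusion;
- *unique* if it is monotone and lies in exactly one maximal monotone subset of $Z$;
- *representable* if $T=\{z:h(z)=c(z)\}$ for some proper, convex, lower semicontinuous function $h\ge c$;
- *dual-representable* if this $h$ can be chosen so that also $h^\square\ge c$.

The *Fitzpatrick function* of $T$ is $\varphi_T(z)=\sup_{m\in T}\bigl(z\cdot m-c(m)\bigr)$.

The following theorem is the new characterization of maximality announced in the introduction of [9]. It is Theorem 6 there.

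**Theorem 1 (Voisei–Zălinescu).** *An operator $T:X\rightrightarrows X^*$ is maximal monotone if and only if it is dual-representable and unique.*

## 2. Previous proofs and what is new

The "only if" direction goes back to Fitzpatrick [4]. In reflexive Banach spaces, Burachik and Svaiter [2] proved that dual-representability alone implies maximality. Martínez-Legaz and Svaiter [7] studied unique operators under the name *pre-maximal monotone*.

The simplest earlier proof of the full "if" direction known to me is the original one in [9]. Given a function $h$ as in the definition of dual-representability, it uses three preliminary results.

**(A)** The minimality inequality $\varphi_T\le h$.

**(B)** The equality $\{h=c\}=\{h^\square=c\}$, which follows from [4, Theorem 2.4] and biconjugation.

**(C)** Voisei's criterion [8]: a representable operator with $\varphi_T\ge c$ is maximal monotone.

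That proof supposes $\varphi_T(z_0)<c(z_0)$ for some $z_0$. A second, nested argument by contradiction shows that $c(z-z_0)\ge0$ for all $z\in\operatorname{dom}h$. This step uses uniqueness, (A), the continuity of $\varphi_T$ on segments of its domain, and the intermediate value theorem. Conjugation and (B) then give $z_0\in T$, which is impossible. Hence $\varphi_T\ge c$, and (C) finishes the proof.

One can also start from a known dichotomy: if $T$ is unique, then either $\varphi_T\ge c$, or $\operatorname{dom}\varphi_T$ is the maximal monotone extension of $T$. See Marques Alves and Svaiter [6] for extensions to the bidual, and [9, Proposition 9] and [5, §3.4] for general versions. The natural deduction of Theorem 1 then uses (C) in the first case and (A) and (B) in the second.

**What is new here is the proof of the "if" direction.** It uses none of (A), (B), (C), and it needs no Fitzpatrick function, continuity argument or case distinction. Its two outside inputs are also inputs of the original proof. Two observations make this possible.

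1. We take a single auxiliary point from $\operatorname{dom}h^\square$, instead of examining all of $\operatorname{dom}h$. The estimate needed at that point is just the definition of the conjugate. This removes (A) and (B).
2. On a segment whose direction has negative $c$, the function $c$ is strictly concave. At an explicit point of the segment, the gain from concavity exactly cancels the possible loss of monotonicity. We therefore need no strict inequality $\varphi_T(z_0)<c(z_0)$ to start from. This removes the intermediate value argument and (C).

Moving along a segment is an idea already present in [6] and [9]. The special case $r=0$ of inequality (5) below appears in García Ramos, Martínez-Legaz and Simons [5, §3.3].

## 3. Proof of Theorem 1

We use the Fenchel–Moreau theorem [12, Theorem 2.3.3] in the following form: every proper, convex, lower semicontinuous $h$ on $Z$ satisfies
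$$
h(z)=\sup_{u\in Z}\,\bigl(z\cdot u-h^\square(u)\bigr)\qquad(z\in Z).
$$
We also use two identities, valid for $p,q\in Z$ and $t\in\mathbb R$. Both follow by expanding the duality product:
$$
c(p-q)=c(p)-p\cdot q+c(q), \tag{1}
$$
$$
c\bigl((1-t)p+tq\bigr)=(1-t)\,c(p)+t\,c(q)-t(1-t)\,c(p-q). \tag{2}
$$

### Dual-representable and unique implies maximal

Let $T=\{h=c\}$, where $h$ is proper, convex and lower semicontinuous, $h\ge c$ and $h^\square\ge c$. Let $M$ be the unique maximal monotone extension of $T$. Suppose that there is a point $z\in M\setminus T$.

Then $h(z)>c(z)$, so Fenchel–Moreau gives $u\in Z$ with $z\cdot u-h^\square(u)>c(z)$. Put
$$
r=h^\square(u)-c(u),\qquad a=-c(z-u).
$$
By $h^\square\ge c$, the choice of $u$, and (1),
$$
0\le r<a. \tag{3}
$$
For $m\in T$, the definition of the conjugate gives $h^\square(u)\ge m\cdot u-h(m)=m\cdot u-c(m)$. By (1), this says
$$
c(u-m)\ge-r. \tag{4}
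$$

Now set
$$
t=1-\frac ra\in(0,1],\qquad w=(1-t)z+tu .
$$
For every $m\in T$ we have $c(z-m)\ge0$, because $z,m\in M$. Hence (2), (4) and $(1-t)a=r$ give
$$
c(w-m)=(1-t)\,c(z-m)+t\,c(u-m)+t(1-t)a\ \ge\ 0-tr+tr=0. \tag{5}
$$
So $T\cup\{w\}$ is monotone. By Zorn's lemma it lies in a maximal monotone set, and by uniqueness that set is $M$. Thus $w$ and $z$ both belong to $M$. But
$$
c(w-z)=t^2c(u-z)=-t^2a<0, \tag{6}
$$
which contradicts the monotonicity of $M$. Therefore $T=M$.

### Maximal implies dual-representable and unique

This is Fitzpatrick's argument [4], included for completeness. A maximal monotone $T$ is nonempty and is its own only monotone extension, so it is unique.

The function $\varphi_T$ is a supremum of continuous affine functions, so it is convex and lower semicontinuous. By (1),
$$
\varphi_T(z)=c(z)-\inf_{m\in T}c(z-m). \tag{7}
$$
For $z\in T$ the infimum is $0$, by monotonicity. For $z\notin T$ it lies in $[-\infty,0)$, by maximality. So $\varphi_T$ is proper, $\varphi_T\ge c$, and $T=\{\varphi_T=c\}$. Finally,
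$$
\varphi_T^\square(z)\ \ge\ \sup_{m\in T}\bigl(z\cdot m-\varphi_T(m)\bigr)=\varphi_T(z)\ \ge\ c(z).
$$
Hence $T$ is dual-representable. ∎

## 4. Further consequences of the computation

Nothing in this section is needed for Theorem 1. Eberhard and Wenczel [3] study closely related questions on maximality and pre-maximality in Banach spaces. I have not been able to compare with their full text, and I claim no priority for the statements below.

Recall that every representable set $T=\{h=c\}$ is monotone. Indeed, for $m,m'\in T$,
$$
c\Bigl(\frac{m+m'}2\Bigr)\le h\Bigl(\frac{m+m'}2\Bigr)\le\frac{c(m)+c(m')}2,
$$
and (2) with $t=\frac12$ gives $c(m-m')\ge0$.

The first consequence strengthens the "if" direction of Theorem 1.

**Proposition 2.** *Every dual-representable operator $T$ is the intersection of its maximal monotone extensions.*

*Proof.* Let $z\notin T$, and suppose that $z$ lies in every maximal monotone extension of $T$. At least one such extension exists, so $c(z-m)\ge0$ for all $m\in T$. These are the only properties of $z$ used to derive (3)–(6). We therefore obtain $w$ such that $T\cup\{w\}$ is monotone and $c(w-z)<0$. A maximal monotone extension of $T\cup\{w\}$ omits $z$, a contradiction. ∎

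Criterion (C), an input of the original proof, follows from the same computation with $t$ halved.

**Proposition 3 (Voisei [8]).** *If $T$ is representable and $\varphi_T\ge c$, then $T$ is maximal monotone.*

*Proof.* Let $h$ represent $T$. Restricting the supremum that defines $h^\square$ to $T$ gives $h^\square\ge\varphi_T\ge c$. Suppose that $z\notin T$ and that $T\cup\{z\}$ is monotone. Choose $u,r,a$ as in Section 3, so that (3) and (4) hold. Take $t=(a-r)/(2a)$ and $w=(1-t)z+tu$. By (2),
$$
c(w-m)\ \ge\ -tr+t(1-t)a=\frac{(a-r)^2}{4a}>0\qquad(m\in T).
$$
Identity (7), which holds for any $T$, now gives $\varphi_T(w)<c(w)$, a contradiction. ∎

**Remark on sums.** Let $X$ be a Banach space, and let $A,B$ be maximal monotone with $\operatorname{dom}A\cap\operatorname{int}\operatorname{dom}B\ne\emptyset$. Voisei and Zălinescu showed that $A+B$ is then dual-representable; see [10] and the proof of [9, Corollary 8]. Recent preprints of Yang [11] and Boţ [1] give such sums that are not maximal monotone, disproving Rockafellar's sum conjecture. By these examples, uniqueness cannot be dropped from Theorem 1, even in Banach spaces. By Proposition 2, every such sum is nevertheless the intersection of its maximal monotone extensions.
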